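\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=24mm,vmargin=21mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title[Extremal subsets of codimension two]{Extremal subsets of codimension two\\in Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
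Petrunin conjectured that a primitive extremal subset of codimension two in an Alexandrov space inherits the lower curvature bound in its intrinsic metric. We disprove this conjecture with a convex polyhedral cone in $\R^4$.
We then prove a corrected statement for polyhedral spaces of every dimension. In particular, the bound is inherited whenever the subset is a manifold without boundary. The proof rests on a sharp length estimate in dimension three, obtained by Ricci flow.
Without a restriction on the codimension, every closed connected Riemannian manifold occurs as a primitive extremal subset of a Euclidean convex body.
\end{abstract}
\maketitle

\section{Introduction}

Perelman and Petrunin~\cite{PP} stratified Alexandrov spaces by extremal subsets and asked whether the strata inherit the lower curvature bound.
A closed subset $E$ of an Alexandrov space is \emph{extremal} if, for each $q\notin E$, every local minimum point of $d(q,\cdot)|_E$ is critical for $d(q,\cdot)$ in the ambient space, that is, all directional derivatives there are nonpositive.
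It is \emph{primitive} if it contains no proper extremal subset with nonempty relative interior.
The first example of an extremal subset is the boundary.

In codimension one the question is tied to the boundary conjecture of Burago, Gromov and Perelman~\cite[\S~13.4]{BGP}.
The curvature bound for the boundary was established for convex bodies in Riemannian manifolds by Alexander, Kapovitch and Petrunin~\cite{AKPconvex}, for leaf spaces by Grove, Moreno and Petersen~\cite{GMP}, for convex bodies in smoothable spaces by Lebedeva~\cite{Lebedeva}, and for polyhedral spaces by Lebedeva and Vorobyeva~\cite{LV}.
In codimension three and higher, Petrunin~\cite{Petrunin97} gave a negative answer.
For the remaining case he conjectured that \emph{a primitive extremal subset of codimension two in a space of curvature at least $\kappa$ has curvature at least $\kappa$ in its intrinsic metric}~\cite[Conjecture~9.1.2]{Petrunin}.

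We first show that this conjecture is false.

\begin{theorem}[Counterexample]\label{thm:example}
There is a convex polyhedral cone $K\subset\R^4$ with nonempty interior that has a two-dimensional primitive extremal subset $E$ intrinsically isometric to a plane sector of angle greater than $\pi$.
In particular, $E$ has no lower curvature bound. Multiplying by $\R^{n-4}$ gives a counterexample in each dimension $n\ge4$.
\end{theorem}

The bound fails here at a boundary point of $E$. Our main theorem shows that in polyhedral spaces nothing of this kind can happen at an interior point.

An \emph{$M_\kappa$-polyhedral space} is a complete length space glued, in a locally finite way, from simplices of constant curvature $\kappa$.
Its extremal subsets are subcomplexes (Lemma~\ref{lem:sharp}).
Let $E$ be a complex of dimension $m$.
A closed $(m-1)$-simplex is a \emph{free face} of $E$ if it lies in exactly one $m$-simplex of $E$.
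Take disjoint copies of the $m$-simplices of $E$, and glue two of them along a common facet whenever no third one contains that facet.
We call the components of the result, with their length metrics, the \emph{sheets} of $E$.
Thus passing to sheets cuts $E$ apart where it branches or touches itself.

\begin{theorem}[Codimension two theorem]\label{thm:main}
Let $P$ be an $M_\kappa$-polyhedral Alexandrov space of dimension $n\ge3$ with $\curv P\ge\kappa$, and let $E\subset P$ be an extremal subset of dimension $n-2$.
Then each sheet of $E$ has curvature at least $\kappa$ near every point that does not lie over a free face.
If $E$ has no free faces, its sheets are Alexandrov spaces of curvature at least $\kappa$.

In particular, if $E$ is a connected topological manifold without boundary, then $E$ with its intrinsic metric has curvature at least $\kappa$.
\end{theorem}

For $\kappa=0$, the boundary theorem of~\cite{LV} is the case of the subset $\partial P\times\{0\}$ of $P\times[0,\infty)$.

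Call a simplex of codimension two \emph{sharp} if its link has diameter at most $\pi/2$. This means that the total angle is at most $\pi$ for an interior simplex, and at most $\pi/2$ for a boundary simplex.
Theorem~\ref{thm:main} reduces to the following estimate.

\begin{theorem}[Length bound]\label{thm:length}
Let $\Sigma$ be a three-dimensional spherical polyhedral space with $\curv\Sigma\ge1$.
Let $\Gamma\subset\Sigma$ be a union of sharp edges with no vertex of degree one.
\begin{enumerate}
\item[(a)] Every simple closed curve in $\Gamma$ has length at most $2\pi$.
\item[(b)] Every arc of $\Gamma$ between consecutive branch points has length at most $\pi$.
\end{enumerate}
\end{theorem}

A cycle of four edges of the right-angled spherical tetrahedron gives equality in~(a). In a slightly larger regular tetrahedron the same cycle is longer than $2\pi$, so the angle condition cannot be relaxed.

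Let us indicate why codimension two is harder than codimension one.
The corresponding step in~\cite{LV} bounds the perimeter of a positively curved disk.
In Theorem~\ref{thm:length} the curve need not bound a disk at all: for example, every two-bridge knot is the singular set of a spherical orbifold with cone angle $\pi$.
We find a suitable surface in dimension four instead.
After smoothing and passing to a branched cover, the curve becomes the axis of an isometric involution.
Ricci flow smooths the cone over the cover, and the fixed set of the involution becomes a complete surface of nonnegative curvature. Comparison on this surface gives the estimate.
Branched covers along extremal circles were used earlier by Grove and Wilking~\cite{GW} to determine their knot types.

Petrunin's counterexample in codimension three has its negative curvature at a cone point. The next theorem shows that beyond codimension two the bound fails even at smooth points.

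\begin{theorem}[Higher codimension]\label{thm:higher}
\leavevmode
\begin{enumerate}
\item[(a)] There is a closed convex set in $\R^5$ with a primitive extremal subset of codimension three that is a smooth surface with negative curvature at some point.
\item[(b)] Every closed connected Riemannian manifold is intrinsically isometric to a primitive extremal subset of a compact convex body in a Euclidean space.
\end{enumerate}
\end{theorem}

We do not prove the last assertion of Theorem~\ref{thm:main} for arbitrary Alexandrov spaces. Proposition~\ref{prop:edge} shows, however, that piecewise smooth edges of codimension two cannot produce an example like the one in Theorem~\ref{thm:higher}(a).

The counterexample is constructed in \S\,\ref{sec:example}.
Theorems~\ref{thm:length} and~\ref{thm:main} are proved in \S\,\ref{sec:main}, using an estimate for axes of isometries (\S\,\ref{sec:axes}) and an orbifold smoothing (\S\,\ref{sec:smoothing}).
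Smooth extremal subsets are treated in \S\,\ref{sec:smooth}.

\section{The counterexample}\label{sec:example}

For a closed convex set $K\subset\R^N$, a closed subset $E$ is extremal exactly when
\begin{equation}\label{eq:extremal}
 \ip{q-p}{z-p}\ge0\qquad\text{for all }z\in K
\end{equation}
whenever $q\in K\setminus E$ and $p$ is a local minimum point of the distance from $q$ on $E$.

Petrunin's example~\cite{Petrunin97} is obtained by cutting the corners of a closed edge path in a right-angled simplex of $\Sph^4$.
We use his idea one dimension lower, with an open path whose two ends are left uncut.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For small $\eps>0$, put $a=e_1-\eps e_2+e_3$ and $b=e_2-\eps e_3+e_4$, and let
\[
 K=\{x\in[0,\infty)^4:\ip ax\ge0,\ \ip bx\ge0\}.
\]
This cone contains $(1,1,1,1)$ in its interior. It also contains the vectors
\[
 v_0=e_1,\quad v_1=\eps e_1+e_2,\quad v_2=e_2+\eps e_3,\quad
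 v_3=\eps e_2+e_3,\quad v_4=e_3+\eps e_4,\quad v_5=e_4.
\]
Let $S_i$ be the sector spanned by $v_{i-1}$ and $v_i$, and let $E=S_1\cup\dots\cup S_5$.
Away from the origin, only consecutive sectors meet, and they meet along their common ray.
The sum of their angles tends to $3\pi/2$ as $\eps\to0$.
Hence $E$ is intrinsically a plane sector of angle greater than $\pi$. Shortest paths branch at its tip, so it has no lower curvature bound.

Each sector is orthogonal to two of the inward normals defining $K$:
\[
\begin{array}{c|c|c|c|c}
 S_1&S_2&S_3&S_4&S_5\\ \hline
 e_3,\,e_4&a,\,e_4&e_1,\,e_4&e_1,\,b&e_1,\,e_2
\end{array}
\]
The two vectors in each column are orthogonal.
Consecutive columns have the form $\{\mu,\nu\}$ and $\{\mu',\nu\}$, where $\mu,\mu'$ are linearly independent and $\ip\mu{\mu'}>0$.
Let $u,u'$ be the unit vectors orthogonal to the common ray that point into the two sectors.
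They span the wedge
\[
 W=\{w\in\operatorname{span}(\mu,\mu'):\ip\mu w\ge0,\ \ip{\mu'}w\ge0\},
\]
and $\ip u{u'}<0$.

We check~\eqref{eq:extremal} in three cases.
If $p\in\relint S_i$, then $q-p$ is a combination of the two normals of $S_i$.
They are orthogonal and $q\in K$, so both coefficients are nonnegative. This gives~\eqref{eq:extremal}.

If $p$ is a positive multiple of $v_i$ with $1\le i\le4$, then $q-p\perp v_i$. Since $q\in K$, we get $q-p=w+\lambda\nu$ with $w\in W$ and $\lambda\ge0$.
Local minimality gives $\ip wu\le0$ and $\ip w{u'}\le0$.
As $w$ is a nonnegative combination of $u$ and $u'$, it vanishes, and~\eqref{eq:extremal} follows.

If $p$ is a positive multiple of $e_1$, then the first coordinate of $q-p$ vanishes, and the other coordinates of $q-p$ and $z-p$ are nonnegative. The ray of $e_4$ is treated in the same way, and for $p=0$ all coordinates are nonnegative.
Thus $E$ is extremal.

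Now let $E'\subset E$ be an extremal subset with nonempty relative interior. It meets some $\relint S_i$.
We claim that $E'$ contains every sector whose relative interior it meets.
Otherwise there is $q\in S_i\setminus E'$ with a nearest point $p\in E'$ in $\relint S_i$, and $z=p+\delta(p-q)$ violates~\eqref{eq:extremal} for small $\delta>0$.

Suppose that $E'$ contains one of two consecutive sectors but not the other.
Take $p\ne0$ on their common ray, and let $u$ point into the first sector and $u'$ into the second.
Near $p$, the set $E'$ coincides with the first sector.
Since $\ip u{u'}<0$, the point $p$ locally minimizes the distance from $q=p+\delta u'$ on $E'$, while $z=p+\delta u$ violates~\eqref{eq:extremal}.
Hence $E'=E$, and $E$ is primitive.
The same arguments apply to $E\times\R^{n-4}\subset K\times\R^{n-4}$.
\end{proof}

\section{Axes of isometries}\label{sec:axes}

In this section we prove the smooth counterpart of the length bound. We use three results on Ricci flow.

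\begin{enumerate}
\item[(R1)] (Deruelle~\cite{Deruelle}.) If $M$ is a closed simply connected Riemannian manifold with curvature operator at least $1$, then the Euclidean cone $C(M)$ is the asymptotic cone of a complete expanding gradient Ricci soliton with bounded nonnegative curvature operator.
\end{enumerate}
For the other two, let $(N,g_t)$, $t\in(0,T]$, be a complete Ricci flow with nonnegative sectional curvature and $|\mathrm{Rm}|\le C/t$. Write $d_t$ for its distance.
\begin{enumerate}
\item[(R2)] (Simon and Topping~\cite[Lemma~3.1]{ST}; see also~\cite[Lemma~2.1]{FLS}.) The limit $d_0=\lim_{t\to0}d_t$ is a metric inducing the topology of $N$, and $d_0-\beta\sqrt t\le d_t\le d_0$ for some constant $\beta$.
\item[(R3)] (Flower, Lee and Schulze~\cite[Theorem~1.1]{FLS}.) Every isometry of $(N,d_0)$ is a smooth isometry of $(N,g_t)$ for all $t$.
\end{enumerate}

\begin{proposition}\label{prop:axis}
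Let $M$ be a closed simply connected Riemannian three-manifold with sectional curvature at least $1$.
If a circle $F$ is a component of the fixed set of an isometry $\iota$ of $M$, then $\length F\le2\pi$.
\end{proposition}
\begin{proof}
Every bivector in dimension three is simple, so the curvature operator of $M$ is at least $1$.
Let $(N,g)$ be the soliton given by~(R1).
Its potential is uniformly convex, up to the choice of sign, and therefore has a critical point $p$.
The associated Ricci flow has the form $g_t=t\,\varphi_t^*g$, where the diffeomorphisms $\varphi_t$ fix $p$. It satisfies the hypotheses of~(R2) and~(R3).
The pointed space $(N,g_t,p)$ is isometric to $(N,tg,p)$. Letting $t\to0$, we identify $(N,d_0)$ with $C(M)$ and $p$ with the tip.

Extend $\iota$ to an isometry of the cone, and let $S$ be its fixed set.
This set is a cone, hence connected, and it contains $C(F)\setminus\{p\}$ as an open subset.
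By~(R3), $S$ is also the fixed set of an isometry of $g_t$.
It is therefore a complete totally geodesic surface in $(N,g_t)$, and its curvature is nonnegative.

Let $D=\{x\in C(F):d_0(p,x)\le1\}$.
The radial segment from $p$ to $x\in D$ lies in $S$, and by~(R2) its $g_t$-length is at most $1$.
Choose a shortest path from $p$ to $x$ in $(S,g_t)$, parametrized by $[0,1]$, and let $\log_tx$ be its initial velocity.
We regard $\log_t$ as a map from $D$ to the closed unit disk $B\subset\R^2$.
Toponogov's theorem in $S$ and~(R2) give
\[
 |\log_tx-\log_ty|\ge d_t(x,y)\ge d_0(x,y)-\beta\sqrt t .
\]
A diagonal limit as $t\to0$ is a noncontracting map from a countable dense subset of $(D,d_0)$ to $B$.
Its inverse extends to a $1$-Lipschitz map from a compact subset of $B$ onto $D$. Therefore
\[
 \tfrac12\length F=\mathcal H^2(D)\le\mathcal H^2(B)=\pi.\qedhere
\]
\end{proof}

\section{Smoothing}\label{sec:smoothing}

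Let $\Sigma$ and $\Gamma$ be as in Theorem~\ref{thm:length}, and assume in this section that $\partial\Sigma=\emptyset$.
The space $\Sigma$ is compact by the diameter bound.
The link $L_v$ of a vertex $v$ is a closed connected spherical cone surface with all angles at most $2\pi$.
If $k$ edges of $\Gamma$ meet at $v$, then $k$ of these angles are at most $\pi$, and the Gauss--Bonnet formula gives $2\pi\chi(L_v)>k\pi$.
Mark the directions of these edges as orbifold points of order two.
Since $k\ne1$, the link becomes one of the orbifolds
\begin{equation}\label{eq:links}
 \Sph^2,\qquad \R\mathrm P^2,\qquad \Sph^2(2,2),\qquad \Sph^2(2,2,2).
\end{equation}
Each is a quotient $\Sph^2/G_v$ by a finite group.
Thus $\Sigma$ is the underlying space of a closed orbifold $O$ whose singular set consists of $\Gamma$ and finitely many isolated points.
At a branch point of $\Gamma$ the local group consists of the identity and three commuting half-turns. At the other points of $\Gamma$ it is generated by one half-turn.

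\begin{proposition}\label{prop:smoothing}
For every $\delta>0$, the orbifold $O$ has a smooth Riemannian metric of sectional curvature at least $1-\delta$ in which every edge of $\Gamma$ has length at least its original length minus $\delta$.
\end{proposition}

We smooth the edges first and then the vertices, as Lebedeva, Matveev, Petrunin and Shevchishin do in~\cite{LMPS}. Their smoothing theorem has since been extended to all dimensions by Bamler and Cabezas-Rivas~\cite{BCR}.
Our last step is an equivariant version of the vertex smoothing in~\cite{LMPS}. Along the edges we use a warped product, which loses arbitrarily little curvature.

\begin{proof}
Mollifying $\min(u,1)$ gives a smooth concave nondecreasing function $\psi$ on $[0,\infty)$ that equals $\min(u,1)$ outside $(\frac12,2)$.
Put $m(u,u')=u'\psi(u/u')$.
This smoothed minimum is concave, homogeneous of degree one, and nondecreasing in each variable.
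Fix also a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$.

\smallskip\noindent\emph{Edges.}
Consider an edge $e$ with total angle $2\pi a$.
Put $a_0=\frac12$ if $e\subset\Gamma$, and $a_0=1$ otherwise. In both cases $a\le a_0$.
Let
\[
 H=\{(y,\rho)\in\R^2\times[0,\infty):|y|^2+\rho^2=1\}
\]
be the unit hemisphere, with metric $g_H$.
Near the open edge, the metric of $\Sigma$ is $g_H+a^2\rho^2d\theta^2$ with $\theta\in\R/2\pi\Z$.
The open edge itself is the arc of the equator given by $\lambda_1(y)>0$ and $\lambda_2(y)>0$, for two linear functions $\lambda_1,\lambda_2$.

On the sector $\{\lambda_1,\lambda_2>0\}$, set $f=c\,m(\lambda_1,\lambda_2)$.
This function is positive, concave and homogeneous, and it is linear near each side of the sector.
Fix $c>0$ so small that the tubes $\{\rho\le f(y)\}$ around the open edges are embedded in $\Sigma$ and pairwise disjoint.
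For $0<\eps<\frac14$, replace the metric in the tube by
\[
 g_H+b^2d\theta^2,\qquad b=a\rho+(a_0-a)\,m(\rho,\eps f)\,\zeta(\rho/f).
\]
Nothing changes where $\rho\ge\frac34f$.
Near the open edge we have $b=a_0\rho$, so the new metric is a smooth orbifold metric there. The length of $e$ is unchanged.

The eigenvalues of the curvature operator are $1$ and the two eigenvalues of $-b^{-1}\Hess_Hb$.
On the convex cone $\{0\le\rho\le f/2\}\subset\R^3$, the function $b$ is concave and homogeneous of degree one.
Hence $\Hess_Hb+b\,g_H\le0$ there, and the curvature is at least $1$.
Where $f/2\le\rho\le f$, we have
\[
 b=a\rho+\eps(a_0-a)f\,\zeta(\rho/f),
\]
which converges smoothly to $a\rho$ away from the ends of $e$.
So outside any fixed neighborhood of the vertices the curvature is at least $1-o(1)$ as $\eps\to0$.

\smallskip\noindent\emph{Shrinking the links.}
Choose $s_0>0$, independently of $\eps$, so that the balls of radius $2s_0$ about the vertices are disjoint and conical, and each function $f$ is linear on the part of its tube in each ball.
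Let $s$ be the distance from a vertex $v$.
In the ball about $v$, both $\rho$ and $f$ are $\sin s$ times a function on the link, and hence so is $b$.
The new metric on this ball is therefore $ds^2+\sin^2s\,h$, where $h$ is a smooth orbifold metric on $L_v$.

For a metric $ds^2+\sigma(s)^2h$, the eigenvalues of the curvature operator are
\begin{equation}\label{eq:warped}
 -\sigma''/\sigma\qquad\text{and}\qquad(K_h-\sigma'^2)/\sigma^2,
\end{equation}
where $K_h$ is the Gauss curvature of $h$.
The curvature bound at $s=s_0$ thus gives $K_h\ge1-o(1)$.
Choose $\mu=1-o(1)$ with $\mu^2<\min K_h$, and replace $\sin s$ by
\[
 \sigma(s)=\bigl(1-(1-\mu)\zeta(s/s_0)\bigr)\sin s .
\]
By~\eqref{eq:warped}, the curvature is still at least $1-o(1)$ for $s\ge s_0/2$.
For $s\le s_0/2$ we now have the spherical cone over $(L_v,\mu^2h)$, and this link has curvature strictly greater than $1$. By~\eqref{eq:warped} again, the cone has curvature at least $1$.
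The edge lengths are still unchanged.
Fix $\eps$ so that the curvature is at least $1-\delta$ everywhere off the vertices.

\smallskip\noindent\emph{Vertices.}
By~\eqref{eq:links}, the metric $\mu^2h$ lifts to a smooth $G_v$-invariant metric on $\Sph^2$ of curvature greater than $1$.
Such a metric is realized by a smooth convex surface in an open hemisphere of $\Sph^3$, and the isometric embedding is unique up to an isometry of $\Sph^3$; see~\cite{Pogorelov} and~\cite{dCW}.
By uniqueness, the action of $G_v$ extends to an orthogonal action on $\R^4$.
This action preserves the convex cone $Q$ whose boundary is the cone over the surface.

Both $Q$ and its dual cone $Q^*$ have nonempty interior. Their interiors intersect: otherwise a separating vector $\xi\ne0$ would satisfy $\xi\in Q^*$ and $-\xi\in Q$.
By averaging, the intersection contains a $G_v$-invariant vector $w$.
Then $\partial Q$ is the graph of an invariant convex homogeneous function $U$ on $w^\perp$, which is smooth and positive away from the origin.
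Let $\phi$ be a smooth convex nondecreasing function that is constant near $0$ and equals the identity on $[\eta,\infty)$.
The graph of $\phi\circ U$ is a smooth invariant convex hypersurface. It is equivariantly homeomorphic to $\partial Q$ and coincides with $\partial Q$ outside a small neighborhood of the origin.

Identify $\R^4$ with a hemisphere of $\Sph^4$ by central projection.
Then $\partial Q$ becomes the spherical cone over our surface.
The graph of $\phi\circ U$ remains convex, so by the Gauss equation its curvature is at least $1$.
We use its quotient by $G_v$ to replace a neighborhood of $v$.
These neighborhoods shrink to the vertices as $\eta\to0$, and the rest of each edge keeps its length. This proves the proposition.
\end{proof}

\section{The codimension two theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
If $\Sigma$ has boundary, we pass to its double and keep $\Gamma$ in one of the two copies.
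The double has curvature at least $1$, and its total angles along $\Gamma$ are at most $\pi$. So we may assume that $\partial\Sigma=\emptyset$.

Give $O$ the metric from Proposition~\ref{prop:smoothing}.
By Hamilton's theorem~\cite{Hamilton} (see also~\cite{KL}), a closed orientable three-orbifold of positive Ricci curvature is diffeomorphic to a finite quotient of $\Sph^3$.
Applying it to $O$ or to its orientable double cover, we find that the universal orbifold cover of $O$ is a closed manifold $M$.
Thus $O=M/G$, where $M$ is simply connected with sectional curvature at least $1-\delta$, and $G$ is a finite group of isometries.

Let $c$ be a component of $\Gamma$ with the branch points removed, and let $\tilde c$ be a component of its preimage in $M$.
The projection $\tilde c\to c$ is a locally isometric covering.
All points of $\tilde c$ have the same stabilizer $\{1,\iota\}$, where $\iota$ acts near $\tilde c$ as a half-turn.
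Let $F$ be the component of the fixed set of $\iota$ that contains $\tilde c$. It is a circle, and Proposition~\ref{prop:axis} gives, after rescaling,
\[
 \length c\le\length\tilde c\le\length F\le\frac{2\pi}{\sqrt{1-\delta}}.
\]
To prove~(a), take $\Gamma$ to be the given closed curve and let $\delta\to0$.

In~(b), an endpoint $x$ of $\tilde c$ lies over a branch point.
Its stabilizer contains a second half-turn $\iota'$ commuting with $\iota$.
This half-turn maps $F$ to itself and reverses its direction at $x$. Hence it also fixes the point of $F$ opposite to $x$.
That point cannot belong to $\tilde c$, so $\length\tilde c\le\frac12\length F$.
Again let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:sharp}
An extremal subset $E$ of an $n$-dimensional polyhedral Alexandrov space is a subcomplex.
If $\dim E=n-2$, then all its $(n-2)$-simplices are sharp.
\end{lemma}
\begin{proof}
Let $x\in E\cap\relint\sigma$ for a simplex $\sigma$.
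There is $r>0$ such that the ball $B(q,r)$ is conical for every $q\in\sigma$ close to $x$.
The function $d(q,\cdot)$ has no critical points in the punctured ball.
If $q\notin E$, a point of $E$ nearest to $q$ would be such a critical point.
Hence $E\cap\relint\sigma$ is open and closed in $\relint\sigma$, and $\sigma\subset E$.

Now let $\dim\sigma=\dim E=n-2$, so that $E$ coincides with $\sigma$ near $x$.
Move a short distance from $x$ in a normal direction $\xi$ to a point $q$.
Then $x$ is a point of $E$ nearest to $q$, and the shortest path between them is unique.
By extremality and the first variation formula, every direction at $x$ makes an angle of at most $\pi/2$ with $\xi$. Since $\xi$ was arbitrary, $\sigma$ is sharp.
\end{proof}

We recall the curvature criterion for polyhedra; see~\cite[Chapter~12]{AKP}.
Let $Y$ be a locally finite $M_\kappa$-complex of pure dimension $m\ge2$.
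Suppose that each $(m-1)$-simplex lies in one or two $m$-simplices, and that all links of positive dimension are connected.
Then $Y$ has curvature at least $\kappa$ near a point $y$ if and only if the link of every $(m-2)$-simplex containing $y$ is a circle of length at most $2\pi$ or an arc of length at most $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=3$, the sheets are one-dimensional manifolds. The only point to check is the bound on their diameters when $\kappa>0$ and there are no free faces. It follows from Lemma~\ref{lem:sharp} and Theorem~\ref{thm:length}, applied to a rescaling of $P$.

Let $n\ge4$, and let $Y$ be a sheet.
By construction, $Y$ has pure dimension $n-2$, and each of its $(n-3)$-simplices lies in one or two top-dimensional simplices.
Two copies of a simplex $\tau\subset E$ are identified precisely when they are joined by a chain of gluings along facets containing $\tau$.
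So the link of a simplex of $Y$ lying over $\tau$ is a sheet of the link of $\tau$ in $E$.
In particular, all links of positive dimension in $Y$ are connected.

Let $y\in Y$ not lie over a free face. Consider an $(n-4)$-simplex of $Y$ containing $y$, and let $\tau$ be its image in $E$.
The link $\Sigma$ of $\tau$ in $P$ is a three-dimensional spherical polyhedral space of curvature at least $1$.
The $(n-2)$-simplices of $E$ containing $\tau$ determine a graph $\Gamma\subset\Sigma$, whose edges are sharp by Lemma~\ref{lem:sharp}.
No free face contains $\tau$, so $\Gamma$ has no vertex of degree one.
A sheet of $\Gamma$ is therefore a circle or an arc between consecutive branch points.
By Theorem~\ref{thm:length}, its length is at most $2\pi$ or $\pi$, respectively.
The criterion now gives the curvature bound near $y$.

The natural map $Y\to P$ is proper and $1$-Lipschitz, so $Y$ is complete.
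If $E$ has no free faces, the globalization theorem~\cite{BGP} shows that $Y$ is an Alexandrov space of curvature at least $\kappa$.

Finally, let $E$ be a connected topological manifold without boundary. Its links have the homology of spheres.
Hence each $(n-3)$-simplex lies in exactly two $(n-2)$-simplices, and all links of positive dimension are connected.
By induction on the dimension, each such link, and then $E$ itself, coincides with its only sheet.
\end{proof}

In Theorem~\ref{thm:example}, the link of $E$ at the origin is an arc of sharp edges with two free ends.
At a free end the marked link would be a sphere with a single orbifold point, which has no manifold cover. This is where the argument above breaks down for that example.

\section{Smooth extremal subsets}\label{sec:smooth}

\begin{lemma}\label{lem:acute}
Let $K\subset\R^N$ be closed and convex, and let $E\subset K$ be a connected, properly embedded smooth submanifold without boundary.
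Suppose that
\begin{equation}\label{eq:acute}
 \ip{(q-p)^\perp}{(z-p)^\perp}\ge0\qquad\text{for all }p\in E\text{ and }q,z\in K,
\end{equation}
where $\perp$ denotes the component normal to $T_pE$.
Then $E$ is a primitive extremal subset of $K$.
\end{lemma}
\begin{proof}
At a local minimum point $p$ of the distance from $q$, the vector $q-p$ is normal to $E$. So~\eqref{eq:acute} implies~\eqref{eq:extremal}.
Suppose that $E'\subset E$ is a nonempty proper extremal subset.
Take $q\in E\setminus E'$ very close to a point of its frontier in $E$, and let $p\in E'$ be nearest to $q$.
Applying~\eqref{eq:extremal} to points $z\in E$ near $p$, we get $q-p\perp T_pE$.
This is impossible for two distinct, sufficiently close points of a smooth submanifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
(a) Identify $\R^5$ with the space of pairs $(x,A)$, where $x\in\R^2$ and $A$ is a symmetric $2\times2$ matrix, with squared norm $|x|^2+\tr A^2$. Put
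\[
 K=\{(x,A):A-xx^T\ge0\},\qquad E=\{(x,xx^T):x\in\R^2\}.
\]
The set $K$ is closed and convex, with nonempty interior.
At $p=(x,xx^T)$, the tangent vectors to $E$ are $(u,ux^T+xu^T)$, and the normal vectors are $(-2Cx,C)$ with $C$ symmetric.
For $q=(y,A)\in K$, the vector $q-p$ differs by a tangent vector from $(0,B_q)$, where
\[
 B_q=A-yy^T+(y-x)(y-x)^T\ge0 .
\]
Its normal component $(-2Cx,C)$ is determined by the equation $B_q=JC+CJ$, where $J=\frac12I+2xx^T$.
Hence $C=\int_0^\infty e^{-tJ}B_qe^{-tJ}\,dt\ge0$.
The product in~\eqref{eq:acute} equals $\tr(CB_z)\ge0$, so Lemma~\ref{lem:acute} applies.
At the origin, the second fundamental form of $E$ is $(u,v)\mapsto uv^T+vu^T$. By the Gauss equation, the curvature there is $-2$.

(b) By Nash's theorem~\cite{Nash}, the given manifold embeds isometrically in some $\R^d$.
Compose this embedding with $x\mapsto d^{-1/2}(e^{i\lambda x_1},\dots,e^{i\lambda x_d})$ for a small $\lambda>0$.
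We obtain a homothetic copy $M$ in the unit sphere of $\R^{2d}$, with $\ip xy>0$ for all $x,y\in M$.

Given $x,y,z\in M$, write
\[
 y=sx+y_1+y_2,\qquad z=tx+z_1+z_2,
\]
where $y_1,z_1\in T_xM$ and $y_2,z_2$ are orthogonal to both $x$ and $T_xM$. Here $0<s,t\le1$.
Since $M$ is smooth and compact and $|x-y|^2=2(1-s)$, there is a constant $c$, independent of the points, such that $|y_2|\le c(1-s)$ and $|z_2|\le c(1-t)$.

Fix a positive integer $k\ge c^2$ and put $\Phi(x)=x^{\otimes k}$.
Then $\ip{\Phi(x)}{\Phi(y)}=\ip xy^k$, and $\Phi$ embeds $M$ with its metric multiplied by $k$.
For $E=\Phi(M)$, we compute
\[
 \begin{aligned}
 \Lambda&:=\ip{(\Phi(y)-\Phi(x))^\perp}{(\Phi(z)-\Phi(x))^\perp}\\
  &\phantom{:}=\ip yz^k-s^k-t^k+1-k(st)^{k-1}\ip{y_1}{z_1}.
 \end{aligned}
\]
Convexity of the $k$th power on $[0,\infty)$ gives
\[
 \ip yz^k\ge(st)^k+k(st)^{k-1}\bigl(\ip{y_1}{z_1}+\ip{y_2}{z_2}\bigr),
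 \qquad 1-s^k\ge ks^{k-1}(1-s).
\]
Consequently,
\[
 \begin{aligned}
 \Lambda&\ge(1-s^k)(1-t^k)+k(st)^{k-1}\ip{y_2}{z_2}\\
 &\ge k(k-c^2)(st)^{k-1}(1-s)(1-t)\ge0.
 \end{aligned}
\]
Thus~\eqref{eq:acute} holds for triples of points of $E$.
Its left side is affine in each of $q$ and $z$, so it holds with $K$ equal to the convex hull of $E$.
Apply Lemma~\ref{lem:acute} in the affine hull of $K$, and rescale.
\end{proof}

We finish by showing that the Gauss equation has the right sign along a sharp edge of codimension two.
Let $W_1,\dots,W_m$ be smooth Riemannian manifolds with corners, each having two boundary faces that meet along a copy of the same manifold $E$.
Glue them cyclically by isometries of their faces that restrict to the identity on $E$.
Assume the conditions of Kosovskii's gluing theorem~\cite{Kosovskii}: each $W_j$ has sectional curvature at least $\kappa$, and on each pair of glued faces the second fundamental forms, taken with respect to the inward normals, have nonnegative sum.

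\begin{proposition}\label{prop:edge}
If the total angle at $x\in E$ is $\alpha\in(0,\pi]$, then all sectional curvatures of $E$ at $x$ are at least $\kappa$.
\end{proposition}
\begin{proof}
Fix a plane $\Pi\subset T_xE$. Parametrize the unit normals to $E$ at $x$ by the angle $\theta\in\R/\alpha\Z$, and let $\theta_j$ be the directions of the glued faces.
Let $h(\theta)$ be the second fundamental form of $E$ in the direction $\theta$, restricted to $\Pi$.
The function $h$ is continuous and satisfies $h''+h=0$ between the points $\theta_j$.
The jump $\mu_j$ of $h'$ at $\theta_j$ is the sum of the second fundamental forms of the two glued faces, restricted to $\Pi$. So $\mu_j\ge0$.
Solving this equation on the circle gives
\[
 h'(\theta)+ih(\theta)=(1-e^{i\alpha})^{-1}\sum_je^{i[\theta-\theta_j]}\mu_j,
\]
where brackets denote the representative in $(0,\alpha)$.

Let $D$ be the symmetric bilinear form on symmetric $2\times2$ matrices with $D(A,A)=\det A$. It is nonnegative on pairs of nonnegative matrices.
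For each $\theta$ other than the $\theta_j$, the Gauss equation in the corresponding piece gives
\[
 \sec_E(\Pi)-\kappa\ge\det h+\det h'
 =|1-e^{i\alpha}|^{-2}\sum_{j,l}\cos\bigl([\theta-\theta_j]-[\theta-\theta_l]\bigr)D(\mu_j,\mu_l).
\]
Integrate in $\theta$. If $d\le\alpha/2$ is the distance from $\theta_j$ to $\theta_l$, the integral of the cosine is
\[
 (\alpha-d)\cos d+d\cos(\alpha-d)\ge(\alpha-2d)\cos d\ge0,
\]
because $\alpha\le\pi$. Hence $\sec_E(\Pi)\ge\kappa$.
\end{proof}

\end{document}
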